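\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\CFP}{\mathrm{CFP}}
\newcommand{\IFP}{\mathrm{IFP}}
\newcommand{\Amb}{\mathbf{Amb}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\Left}{\mathbf{Left}}
\newcommand{\Right}{\mathbf{Right}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\False}{\mathbf{False}}
\newcommand{\rec}{\mathbf{rec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Conc}{{\downdownarrows}}
\newcommand{\rt}[2]{#2|_{#1}}
\newcommand{\caseof}[1]{\mathbf{case}\,#1\,\mathbf{of}\,}
\newcommand{\sapp}[2]{#1{\downarrow}#2}
\newcommand{\tfix}[2]{\mathbf{fix}\,#1\,.\,#2}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\orc}[2]{#1\langle #2\rangle}
\newcommand{\ssp}{\rightsquigarrow}
\newcommand{\psp}{\overset{\mathrm{p}}{\ssp}}
\newcommand{\re}{\mathrel{\mathbf{r}}}
\newcommand{\rb}{\mathbf{r}\,}
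\newcommand{\tr}{\mathrel{\triangleright}}

\begin{document}

\title{Extracting total Amb programs\\ without computational adequacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Total Amb programs without computational adequacy}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Program Extraction Theorem for
Berger and Tsuiki's logic CFP (Concurrent Fixed Point Logic). The theorem
turns a proof of an admissible formula into a program with McCarthy's Amb
whose fair computations all converge to domain-theoretic realizers of the
formula with concurrency erased. The known proof passes through a two-stage
denotational semantics and its computational adequacy. Ours uses no adequacy
result. We let programs call domain elements as oracles and take these
programs as realizers, so that termination becomes part of soundness. One
induction on formulas then carries realizers over to the domain. Induction
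and coinduction are verified in Mendler's form, by an argument that treats
Harrop and non-Harrop predicates alike.
\end{abstract}

\section{Introduction}

Two partial programs can sometimes be combined into a total one by running
them side by side and accepting the first answer. This is McCarthy's operator
amb~\cite{McCarthy}, and it is used, for example, to read real numbers in
infinite Gray code. Berger and Tsuiki~\cite{CFP} designed a logic, $\CFP$, in
which such programs are obtained from proofs. It extends their system
$\IFP$~\cite{IFP} by a restriction operator $\rt{A}{B}$ and a concurrency
operator $\Conc(B)$. Their main result, the Program Extraction
Theorem~\cite[Thm.~6]{CFP}, says that a proof of an admissible formula $A$
yields a program $M$ such that the limit of every fair computation of $M$
realizes $A^-$, the formula $A$ with concurrency erased.

Computations are reduction sequences, whereas realizers are elements of a
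Scott domain $D$. The known proof~\cite{CFP,CFPlong} connects the two in four
steps:
\begin{itemize}
\item[(a)] The denotation $\val{M}$ realizes $A$.
\item[(b)] A program whose denotation is not $\bot$ terminates. This Adequacy
Lemma rests on an analysis of the compact elements of $D$ in~\cite{IFP}.
\item[(c)] Hence the limit of a computation of $M$ belongs to a coinductively
defined set $\mathrm{data}(\val{M})$.
\item[(d)] If $a$ realizes $A$, then all elements of $\mathrm{data}(a)$
realize $A^-$.
\end{itemize}

To locate the difficulty, consider an obvious shortcut: take programs
themselves as realizers, and read `$\neq\bot$' as `terminates'. Then (a)
guarantees termination directly. But suppose that $A$ is an implication
$B\to C$ where $B$ is realized by streams. We learn only that $M$ is correct
on streams given by programs, while the theorem demands correctness on all
streams in $D$, computable or not. With nested implications, neither notion
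of realizability need imply the other.

In this paper we show that the shortcut works once programs may call elements
of $D$ as \emph{oracles}. Every program then gives a domain element and every
domain element gives a program, so realizers can be moved in both directions
by one induction on formulas (Thm.~\ref{thm-transfer}). This induction
replaces (d). Step (b) and the sets $\mathrm{data}(a)$ disappear, and of (c)
only an inspection of the reduction rules remains. The oracles are a device
of the proof and do not occur in extracted programs.

We also shorten (a), which~\cite{CFP} largely inherits from~\cite{IFP}. We
reduce induction and coinduction to rules in the style of
Mendler~\cite{Mendler}. Both are realized by plain recursion, and their
verification takes one union and one intersection.

The theorem is proved for all admissible formulas and all $\CFP$ proofs. One
point of its statement has to be made precise: erasing $\Conc$ must not change
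which subformulas count as Harrop. The proof in~\cite{CFP} assumes this
tacitly, and Remark~\ref{rem-marker} shows that it is necessary.

Organization of the paper: Sects.~\ref{sec-den} and~\ref{sec-ops} recall the
programming language and add oracles to it. Sect.~\ref{sec-cfp} recalls $\CFP$
and introduces the Mendler rules. Sect.~\ref{sec-pe} proves soundness, transfer
and program extraction (Thms.~\ref{thm-sound}--\ref{thm-pe}).
Sect.~\ref{sec-conclusion} discusses earlier work. Two routine verifications
are in Appendix~\ref{app}. We reason classically throughout.

\section{Programs and their denotational semantics}
\label{sec-den}

The \emph{programs} and \emph{types} of~\cite{CFP} are
\begin{align*}
M,N &::= a \mid \lambda a.\,M \mid M\,N \mid \sapp{M}{N} \mid \rec\,M \mid \bot
 \mid C(\vec M) \mid \caseof{M}\{C(\vec a)\to N;\ldots\}\\
\rho,\sigma &::= \alpha \mid \one \mid \rho+\sigma \mid \rho\times\sigma
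 \mid \rho\Rightarrow\sigma \mid \Am(\rho) \mid \tfix{\alpha}{\rho}\,.
\end{align*}
Here $C$ is one of the \emph{data constructors} $\Nil,\Left,\Right,\Pair$ or
the binary constructor $\Amb$, and $\sapp{M}{N}$ is strict application. In
$\tfix{\alpha}{\rho}$ the variable $\alpha$ must not occur to the left of
$\Rightarrow$. We do not need the further conditions on types made
in~\cite{CFP}.

The typing rules are the usual ones for simple recursive types. In particular,
$\bot$ has every type, $\sapp{M}{N}$ is typed like $M\,N$, and $\Amb$ is typed
like $\Pair$ with $\Am(\rho)$ in place of $\rho\times\rho$. We identify
$\tfix{\alpha}{\rho}$ with its unfolding $\rho[\tfix{\alpha}{\rho}/\alpha]$.

Programs denote elements of the canonical solution of the domain equation
\[
D=(\Nil+\Left(D)+\Right(D)+\Pair(D\times D)+\Amb(D\times D)+\Fun(D\to D))_\bot .
\]
Constructors, including $\Amb$, denote themselves, abstractions denote elements
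$\Fun(f)$, and $\rec$ takes least fixed points. The application $d\,e$ is
$f(e)$ if $d=\Fun(f)$, and $\bot$ otherwise. A strict application to $\bot$ and
a case expression without a matching clause denote $\bot$.

A closed type $\rho$ denotes a \emph{subdomain} $D_\rho$, that is, a downward
closed set that contains $\bot$ and the suprema of its bounded subsets. Apart
from $\bot$, the types $\one$, $\rho+\sigma$, $\rho\times\sigma$ and
$\Am(\rho)$ contain their constructors applied to elements of the component
types, and $\rho\Rightarrow\sigma$ contains all $\Fun(f)$ with
$f(D_\rho)\subseteq D_\sigma$. The binder $\mathbf{fix}$ forms least fixed
points among subdomains.

We write $d:\rho$ for $d\in D_\rho$, and $M:\rho$ for $\val{M}\in D_\rho$. Each
typing rule is valid in this sense, the one for $\rec$ because subdomains are
closed under suprema of chains.

\section{Operational semantics}
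\label{sec-ops}

\subsection{Head reduction with oracles}

A \emph{weak head normal form (w.h.n.f.)} is a closed program $C(\vec M)$ or
$\lambda a.\,M$. Head reduction of closed programs has the contractions
\begin{gather*}
(\lambda a.\,M)\,N\ssp M[N/a],\qquad
\sapp{(\lambda a.\,M)}{V}\ssp M[V/a]\quad(V\text{ a w.h.n.f.}),\\
\rec\,M\ssp M\,(\rec\,M),\qquad
\caseof{C(\vec M)}\{C(\vec a)\to N;\ldots\}\ssp N[\vec M/\vec a].
\end{gather*}
To reach a redex it reduces $M$ in $M\,N$ and in $\caseof{M}\{\ldots\}$, and
first $N$, then $M$, in $\sapp{M}{N}$. The program $\bot$ and ill-formed
redexes such as $\Nil\,N$ reduce to $\bot$.

We add one construct to the language. For every continuous $f\colon D\to D$
and every program $M$ there is an \emph{oracle call} $\orc{f}{M}$, which
denotes $f(\val{M})$. For $d\in D$ let $d^*$ be the program $\orc{f}{\Nil}$
where $f$ is constantly $d$. Closed oracle calls reduce by
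\[
\orc{f}{M}\ \ssp\
\begin{cases}
\bot & \text{if } f(\val{M})=\bot,\\
C(d_1^*,\ldots,d_n^*) & \text{if } f(\val{M})=C(d_1,\ldots,d_n),\\
\lambda a.\,\orc{g}{a} & \text{if } f(\val{M})=\Fun(g).
\end{cases}
\]
Let $\Lambda$ be the set of closed programs with oracles. By inspection of the
rules, $\ssp$ is deterministic on $\Lambda$, it preserves denotations, and its
normal forms are the w.h.n.f.s. For $M\in\Lambda$ we put $M^*=\val{M}$. Thus
$k\mapsto k^*$ maps each of $\Lambda$ and $D$ to the other and preserves types.

We use a common notation for both structures $K\in\{\Lambda,D\}$. In $\Lambda$,
$k\Downarrow v$ means that $k$ reduces to the w.h.n.f.\ $v$. In $D$ it means
$k=v\neq\bot$. We say that $k$ \emph{converges} if there is such a $v$, and
that it \emph{diverges} otherwise. We write $k\simeq l$ if $k$ and $l$ converge
to the same $v$ or both diverge. On $D$ this is equality.

A program whose free variables are instantiated in $K$ gives an element of $K$,
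by substitution or by evaluation. In both structures
\begin{equation}\label{eq-laws}
\begin{gathered}
(\lambda a.\,M)\,k\simeq M[k/a],\qquad
\rec\,(\lambda a.\,M)\simeq M[\rec\,(\lambda a.\,M)/a],\\
\sapp{(\lambda a.\,M)}{k}\simeq M[v/a]\ \text{ if }k\Downarrow v,\qquad
k\,l\simeq k'\,l\ \text{ if }k\simeq k',\\
\caseof{k}\{C(\vec a)\to N;\ldots\}\simeq N[\vec k/\vec a]\
\text{ if }k\Downarrow C(\vec k).
\end{gathered}
\end{equation}
If $k$ diverges, then so do $k\,l$, $\sapp{l}{k}$ and $\caseof{k}\{\ldots\}$.

\subsection{Computations}

The concurrent reduction $\psp$ of~\cite{CFP} has the following steps.
\begin{itemize}
\item A program that is not a w.h.n.f.\ makes its $\ssp$-step.
\item $\Amb(M_1,M_2)$ makes a $\ssp$-step in one argument, or is replaced by an
argument that is a w.h.n.f.
\item $C(\vec M)$, for a data constructor $C$, makes a $\psp$-step in all its
arguments at once. An abstraction reduces to itself.
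\end{itemize}
The \emph{unfair} infinite reduction sequences are generated inductively. The
sequences $\Amb(L_0,R)\psp\Amb(L_1,R)\psp\ldots$ with $L_i\ssp L_{i+1}$ are
unfair, as are their mirror images. So is a sequence with an unfair tail, and a
sequence $C(\vec M_0)\psp C(\vec M_1)\psp\ldots$ that is unfair in some
argument.

A \emph{computation} of $M$ is an infinite sequence
$M=M_0\psp M_1\psp\ldots$ that is not unfair. Its \emph{result} is the supremum
of the increasing sequence $(M_i)_D$. Here $N_D\in D$ is the evaluated part of
$N$: the map $N\mapsto N_D$ commutes with data constructors, sends an
abstraction to its denotation, and sends all other programs to $\bot$.
Computations of programs without oracles are exactly those of~\cite{CFP}. A
divergent program has the result $\bot$, since its head reduction is fair.

Let $\rho^-$ be $\rho$ with every $\Am$ erased. We call a closed type
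\emph{pure} if it contains no $\Am$, and \emph{admissible} if all function
types in its infinite unfolding are pure.

\begin{lemma}\label{lem-result}
Let $d$ be a result of $M\in\Lambda$.
\begin{enumerate}
\item[(1)] If $M$ diverges, then $d=\bot$. If $M\Downarrow\lambda a.\,N$, then
$d=\val{M}$.
\item[(2)] If $M\Downarrow C(\vec N)$ for a data constructor $C$, then
$d=C(\vec d)$ where each $d_i$ is a result of $N_i$.
\item[(3)] If $M\Downarrow\Amb(N_1,N_2)$ and $N_1$ or $N_2$ converges, then $d$
is a result of a convergent $N_i$.
\item[(4)] If $M:\rho$ and $\rho$ is admissible, then $d:\rho^-$.
\end{enumerate}
\end{lemma}
The lemma is read off the reduction rules, see Appendix~\ref{app}.

\subsection{Matching programs and domain elements}

Let $\rho$ be admissible, let $k:\rho$ lie in one of $\Lambda$ and $D$, and let
$l:\rho^-$ lie in the other. We write $k\tr_\rho l$ if
\[
\text{$k$ is a program and $l$ is a result of $k$,}\quad\text{or}\quad
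\text{$\rho$ is pure and $l\simeq k^*$.}
\]
In particular $k\tr_\rho k^*$ if $\rho$ is pure, and $\Nil\tr_\one\Nil$ in both
directions. We omit $\rho$ when it is clear from the context.

\begin{lemma}[Simulation]\label{lem-sim}
Let $k\tr_\rho l$.
\begin{enumerate}
\item[(1)] If $k\Downarrow C(\vec k)$ for a data constructor $C$, then
$l\Downarrow C(\vec l)$ with $k_i\tr l_i$ at the component types of $\rho$.
\item[(2)] If $\rho=\Am(\sigma)$, $k\Downarrow\Amb(k_1,k_2)$, and $k_1$ or $k_2$
converges, then $k_i\tr_\sigma l$ for a convergent $k_i$.
\item[(3)] If $\rho=\sigma\Rightarrow\sigma'$ and $b:\sigma$ lies in the same
structure as $l$, then $k\,b^*\tr_{\sigma'}l\,b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\rho$ is pure and $l\simeq k^*$. Then (2) is vacuous, and
(1) holds because $k^*\Downarrow C(k_1^*,\ldots,k_n^*)$. For (3) we check
$l\,b\simeq(k\,b^*)^*$. If $k$ is a program, both sides equal $\val{k}\,b$. If
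$k=\Fun(g)$, both sides are $\simeq\orc{g}{b}$. If $k=\bot\in D$, both diverge.

Now suppose that $l$ is a result of $k$. Then (1) and (2) are contained in
Lemma~\ref{lem-result}. In (3) the type $\rho$ is pure. If $k$ converges, it
converges to an abstraction, so $l=k^*$ and the first case applies. If $k$
diverges, then $l\,b=\bot$, which is a result of the divergent program
$k\,b^*$.\qed
\end{proof}

\section{The logic CFP}
\label{sec-cfp}

\subsection{Syntax}

Fix a many-sorted first-order language. \emph{Formulas} are built from
equations and atoms $P(\vec t)$ by $\land,\lor,\to,\forall,\exists$,
restriction $\rt{A}{B}$ and concurrency $\Conc(B)$. \emph{Predicates} are
constants, variables, comprehensions $\lambda\vec x\,A$, and fixed points
$\mu\Phi$ and $\nu\Phi$ of operators $\Phi=\lambda X\,P$. In an operator, $X$
must occur only \emph{strictly positively (s.p.)}, that is, never within the
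part $A$ of a subformula $A\to B$ or $\rt{A}{B}$. We write $\Phi(Q)$ for
$P[Q/X]$ and $P\subseteq Q$ for $\forall\vec x\,(P(\vec x)\to Q(\vec x))$.
Further, $\False$ is $\mu(\lambda X\,X)$ and $\neg A$ is $A\to\False$.

An expression is \emph{Harrop} if it has no s.p.\ disjunction, restriction,
$\Conc$ or free predicate variable. It is \emph{non-computational (nc)} if it
has none of these anywhere. We call a conjunction or implication \emph{proper}
if both its sides are non-Harrop.

The \emph{strict} formulas are generated from Harrop formulas, disjunctions,
proper conjunctions and proper implications by adding quantifiers and Harrop
conjuncts, and by passing from $B$ to
$(\Box(\lambda X\lambda\vec x\,B))(\vec t)$, where $\Box\in\{\mu,\nu\}$. The
formulas $\rt{A}{B}$ and $\Conc(B)$ are well-formed only if $B$ is strict.

The \emph{type} $\tau(E)$ of a Harrop expression is $\one$. For non-Harrop
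expressions, $\tau$ turns disjunctions into $+$, proper conjunctions into
$\times$, proper implications into $\Rightarrow$, and $\Conc$ into $\Am$. It
turns $\Box(\lambda X\,P)$ into $\tfix{\alpha_X}{\tau(P)}$, with
$\tau(X)=\alpha_X$. It ignores Harrop conjuncts, Harrop premises, the part $A$
of $\rt{A}{B}$, and all first-order binders and terms.

It is convenient to admit also \emph{Harrop variables}, which count as
predicate constants in these definitions, and to give each free non-Harrop
variable a closed type. Variables that are free in a given $\CFP$ proof are
non-Harrop and receive, say, the type $\one$.

A \emph{generic variable} for $F=\Box\Phi$ is a fresh variable $Z$ with the
arity, Harrop status and type of $F$. We regard $\Phi(Z)$ as the immediate
subexpression of $F$. It has the same status and type as $F$. Replacing $Z$ by
$F$ changes no status or type and destroys no strictness. So $\Phi(Z)$ and
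$\Phi(F)$ are well-formed whenever $F$ is.

\subsection{Proof rules}

The \emph{axioms} of a $\CFP$ proof are closed nc-formulas. Its rules are those
of intuitionistic natural deduction with equality, those of Fig.~\ref{fig-rules}
(ignore the programs to the left of $\re$ for now), and
\[
\Phi(\mu\Phi)\subseteq\mu\Phi\qquad
\nu\Phi\subseteq\Phi(\nu\Phi)\qquad
\frac{\Phi(P)\subseteq P}{\mu\Phi\subseteq P}\qquad
\frac{P\subseteq\Phi(P)}{P\subseteq\nu\Phi}\,,
\]
called closure, coclosure, induction and coinduction.

\begin{figure}[t]
\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|l|}
\hline
\text{Rule} & \text{Premises} & \text{Conclusion}\\
\hline
\text{Rest-intro} & b\re A\to B_0\lor B_1,\ \ c\re\neg A\to B_0\land B_1
  & \mathsf{lr}(b)\re\rt{A}{(B_0\lor B_1)}\\
\text{Rest-bind} & b\re\rt{A}{B},\ \ f\re B\to(\rt{A}{C})
  & \sapp{(\lambda a.\,f\cdot a)}{b}\re\rt{A}{C}\\
\text{Rest-return} & b\re B & \eta_B(b)\re\rt{A}{B}\\
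\text{Rest-antimon} & f\re A'\to A,\ \ b\re\rt{A}{B} & b\re\rt{A'}{B}\\
\text{Rest-mp} & b\re\rt{A}{B},\ \ a\re A & b\re B\\
\text{Rest-efq} & & \bot\re\rt{\False}{B}\\
\text{Rest-stab} & b\re\rt{A}{B} & b\re\rt{\neg\neg A}{B}\\
\text{Conc-lem} & a\re\rt{A}{B},\ \ b\re\rt{\neg A}{B} & \Amb(a,b)\re\Conc(B)\\
\text{Conc-return} & b\re B & \Amb(\eta_B(b),\bot)\re\Conc(B)\\
\text{Conc-mp} & f\re A\to B,\ \ c\re\Conc(A)
  & \mathsf{map}(g,c)\re\Conc(B)\\
\hline
\end{array}
\]
In (Rest-intro) the formulas $A,B_0,B_1$ are Harrop. In (Conc-mp),
$g=\lambda a.\,\eta_B(f\cdot a)$.
\begin{align*}
\mathsf{lr}(b)&=\caseof{b}\{\Left(\_)\to\Left(\Nil);\ \Right(\_)\to\Right(\Nil)\}\\
\mathsf{map}(g,c)&=\caseof{c}\{\Amb(a,b)\to\Amb(\sapp{g}{a},\sapp{g}{b})\}
\end{align*}
\caption{Rules for restriction and concurrency, with their programs}
\label{fig-rules}
\end{figure}

We replace induction and coinduction by the \emph{Mendler rules}
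\[
\frac{\Gamma,\ Z\subseteq P,\ \Phi(Z)(\vec x)\ \vdash\ P(\vec x)}
     {\Gamma\ \vdash\ \mu\Phi\subseteq P}\ (\mu)
\qquad
\frac{\Gamma,\ P\subseteq Z,\ P(\vec x)\ \vdash\ \Phi(Z)(\vec x)}
     {\Gamma\ \vdash\ P\subseteq\nu\Phi}\ (\nu)
\]
where $Z$ is generic for the fixed point and $\vec x$ is fresh.

\begin{lemma}\label{lem-mendler}
Induction and coinduction are derivable from $(\mu)$, $(\nu)$ and the other
rules.
\end{lemma}
\begin{proof}
Let $E$ be s.p.\ in $\vec X$, and let its instances $E[\vec P]$ and $E[\vec Q]$
be well-formed. From the assumptions $P_i\subseteq Q_i$ we derive
$E[\vec P]\subseteq E[\vec Q]$ (an implication if $E$ is a formula), by
induction on $E$. Atoms and first-order connectives need only logic.
Restriction uses (Rest-return) and (Rest-bind), and $\Conc$ uses (Conc-mp).

Let $E=\Box(\lambda Y\,R)$, $F=E[\vec P]$ and $G=E[\vec Q]$. If $\Box=\mu$, take
$Z$ generic for $F$ and assume $Z\subseteq G$. The induction hypothesis and
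closure give $R[\vec P,Z]\subseteq R[\vec Q,G]\subseteq G$, so $F\subseteq G$
by $(\mu)$. If $\Box=\nu$, take $Z$ generic for $G$ and assume $F\subseteq Z$.
Then $F\subseteq R[\vec P,F]\subseteq R[\vec Q,Z]$, so $F\subseteq G$ by
$(\nu)$.

Now assume $\Phi(P)\subseteq P$. From $Z\subseteq P$ we get
$\Phi(Z)\subseteq\Phi(P)\subseteq P$, and $(\mu)$ yields $\mu\Phi\subseteq P$.
Coinduction is dual.\qed
\end{proof}

\section{Program extraction}
\label{sec-pe}

\subsection{Realizability}

Fix a model of the axioms and $K\in\{\Lambda,D\}$. A \emph{candidate} for an
expression $E$ is an element $k:\tau(E)$ of $K$ such that $k\Downarrow\Nil$ if
$E$ is Harrop. An \emph{interpretation} of a predicate variable $Z$ is a set of
pairs $(\vec u,k)$, where $\vec u$ lies in the model and $k$ is a candidate for
$Z$, that is closed under replacing $k$ by a candidate $l\simeq k$. The
interpretations of $Z$ form a complete lattice under union and intersection.

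Given values for the free variables, $k$ \emph{realizes} a formula if $k$ is a
candidate for it and the following condition holds. We write $\rb B$ if $B$ has
a realizer. For an implication $B\to C$, we let $k\cdot b$ be $k\,b$ if the
implication is proper, and $k$ otherwise.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\quad}l}
k\re P(\vec t) & P(\vec t)\text{ is true\quad($P$ a constant or equality)}\\
k\re Z(\vec t) & (\vec t,k)\text{ is in the interpretation of }Z\\
k\re B\lor C & k\Downarrow\Left(b)\text{ with }b\re B,\text{ or }
               k\Downarrow\Right(c)\text{ with }c\re C\\
k\re B\land C & k\Downarrow\Pair(b,c)\text{ with }b\re B\text{ and }c\re C
                \quad\text{(proper)}\\
 & k\re B\text{ and }\rb C\quad\text{($C$ Harrop)}\\
 & \rb B\text{ and }k\re C\quad\text{(only $B$ Harrop)}\\
k\re B\to C & k\cdot b\re C\text{ for all }b\re B\\
k\re\forall x\,B & k\re B\text{ for all values of }x\\
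k\re\exists x\,B & k\re B\text{ for some value of }x\\
k\re\rt{A}{B} & \text{$k$ converges if $\rb A$, and $k\re B$ if $k$ converges}\\
k\re\Conc(B) & k\Downarrow\Amb(k_1,k_2),\text{ some $k_i$ converges,}\\
 & \text{and every convergent $k_i$ realizes $B$}\\
k\re(\Box\Phi)(\vec t) & (\vec t,k)\text{ is in the least ($\mu$) or greatest
 ($\nu$) fixed point of }\widehat\Phi
\end{array}
\]
Here $\widehat\Phi(S)$ is the set of $(\vec u,k)$ such that
$k\re\Phi(Z)(\vec u)$ when the generic variable $Z$ is interpreted by $S$. By
induction along the definition, realizers are closed under $\simeq$ among
candidates and depend monotonically on s.p.\ variables. Hence $\widehat\Phi$ is
a monotone map on interpretations, and the fixed points exist.

For $K=D$ this is the realizability relation of~\cite{CFP}, whose formula
$\mathbf{H}(B)$, for Harrop $B$, is our $\rb B$. The typing of realizers is
stated there as a property, whereas we have built it into the definition.
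Appendix~\ref{app} confirms that this makes no difference.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item[(1)] If $k\re B$, $l:\tau(B)$ and $l\simeq k$, then $l\re B$. In
particular, $\Nil$ realizes every realizable Harrop formula.
\item[(2)] For $F=\Box\Phi$, the formulas $F(\vec t)$ and $\Phi(F)(\vec t)$
have the same realizers.
\item[(3)] An nc-formula is realizable iff it is true. For any $B$, the formula
$\neg B$ is realizable iff $B$ is not.
\item[(4)] For strict $B$ there is a program $\eta_B(b)$, of type $\tau(B)$ if
$b$ is, such that $\eta_B(k)$ is a convergent realizer of $B$ whenever $k\re B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) restates closure under $\simeq$.

(2) By induction on expressions, substituting $F$ for a generic $Z$ has the
same effect as interpreting $Z$ by the realizers of $F$. These form a fixed
point of $\widehat\Phi$.

(3) All subexpressions of an nc-formula are Harrop, and at $k=\Nil$ their
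clauses are those for truth. In particular $\False$ has no realizer, which
gives the second claim.

(4) Follow the generation of strict formulas. Realizers of Harrop formulas,
disjunctions and proper conjunctions converge, so we take $\eta_B(b)=b$. For a
proper implication take $\eta_B(b)=\lambda a.\,b\,a$. Quantifiers and Harrop
conjuncts inherit $\eta$ from the subformula. So do fixed points, by the fixed
point equation.\qed
\end{proof}

\subsection{Soundness}

\begin{theorem}[Soundness]\label{thm-sound}
From a $\CFP$ proof of $A$ from axioms and assumptions $B_1,\ldots,B_n$ one can
extract a program $M$ without oracles such that
$a_1:\tau(B_1),\ldots,a_n:\tau(B_n)\vdash M:\tau(A)$ and the following holds.
In every model of the axioms, for both choices of $K$ and all values of the
free variables, if $k_i\re B_i$ for all $i$, then $M[\vec k/\vec a]\re A$.
\end{theorem}
\begin{proof}
We eliminate induction and coinduction by Lemma~\ref{lem-mendler} and argue by
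induction on the resulting derivation. The programs below visibly have the
required types, so by Lemma~\ref{lem-basic}~(1) we may compute with
(\ref{eq-laws}). We suppress the instantiation $[\vec k/\vec a]$.

\medskip\noindent\emph{First-order logic.}
The assumption $B_i$ is realized by $a_i$, and axioms and reflexivity by $\Nil$.
Replacement of equals, the $\forall$-rules and $\exists$-introduction keep the
program. For $\exists$-elimination, substitute the program of the existential
premise for the variable of the discharged assumption.

Disjunctions and proper conjunctions are introduced by constructors and
eliminated by $\mathbf{case}$. Any other conjunction $B\land C$ is introduced
by the program for $B$ if $C$ is Harrop, and otherwise by that for $C$. Its
eliminations return $\Nil$ for a Harrop conjunct and the given program for a
non-Harrop one.

Modus ponens is realized by $M\cdot N$. To introduce $B\to C$, suppose that
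$M[b/a]\re C$ for all $b\re B$, and define
\[
[a]M=\begin{cases}
\lambda a.\,M & \text{if the implication is proper,}\\
\Nil & \text{if $C$ is Harrop,}\\
M[\Nil/a] & \text{if only $B$ is Harrop.}
\end{cases}
\]
If $b\re B$, then $([a]M)\cdot b\re C$. This holds by (\ref{eq-laws}) in the
first case, because $\rb C$ in the second, and because $\Nil\re B$ in the third.

\medskip\noindent\emph{Fixed points.}
Closure and coclosure are realized by $[a]a$, by Lemma~\ref{lem-basic}~(2). For
either Mendler rule, let $M$ be the program of the premise and let $f,a$ be the
variables of its last two assumptions. Put
\[
g=\rec\,(\lambda f.\,[a]M),\qquad\text{so that}\qquad g\simeq([a]M)[g/f].
\]
Then $g$ is a candidate for the conclusion, since $[a]M=\Nil$ if the conclusion
is Harrop. Call an interpretation $S$ of $Z$ \emph{good} if it makes $g$ realize
$Z\subseteq P$, respectively $P\subseteq Z$. Explicitly:
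\begin{align*}
(\mu)\qquad & (\vec u,k)\in S\ \text{ implies }\ g\cdot k\re P(\vec u),\\
(\nu)\qquad & k\re P(\vec u)\ \text{ implies }\ (\vec u,g\cdot k)\in S.
\end{align*}
If $S$ is good, the induction hypothesis applies with $g$ for $f$. It shows
that $([a]M)[g/f]$, and hence $g$, realizes $\Phi(Z)\subseteq P$, respectively
$P\subseteq\Phi(Z)$. In other words, $\widehat\Phi(S)$ is good.

For $(\mu)$, the union $S$ of all good interpretations is good. Hence
$\widehat\Phi(S)\subseteq S$, so the least fixed point is contained in $S$ and
is good. For $(\nu)$, the largest interpretation is good because $g$ is a
candidate, and so is the intersection $S$ of all good ones. Hence
$S\subseteq\widehat\Phi(S)$, so the greatest fixed point contains $S$ and is
good. In both cases this says that $g$ realizes the conclusion.

\medskip\noindent\emph{Restriction and concurrency.}
The programs are shown in Fig.~\ref{fig-rules}. The rules (Rest-antimon),
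(Rest-mp), (Rest-efq) and (Rest-stab) are immediate from the definition and
Lemma~\ref{lem-basic}~(3). So is (Conc-lem), as one of $A$ and $\neg A$ is
realizable. The two return rules hold by Lemma~\ref{lem-basic}~(4).

(Rest-intro): If $\rb A$, then $b\re B_0\lor B_1$, so $\mathsf{lr}(b)$ converges
and realizes $B_0\lor B_1$. If not, then $\Nil$ realizes both $B_0$ and $B_1$,
so $\mathsf{lr}(b)$ realizes $B_0\lor B_1$ whenever it converges.

(Rest-bind): If $b\Downarrow v$, then $v\re B$ and the program is
$\simeq f\cdot v$, which realizes $\rt{A}{C}$. If $b$ diverges, then the program
diverges and $A$ has no realizer, so the program again realizes $\rt{A}{C}$.

(Conc-mp): Let $c\Downarrow\Amb(c_1,c_2)$. If $c_i$ diverges, so does
$\sapp{g}{c_i}$. If $c_i\Downarrow v$, then $v\re A$, so
$\sapp{g}{c_i}\simeq\eta_B(f\cdot v)$ is a convergent realizer of $B$. The
latter happens for at least one $i$.\qed
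\end{proof}

\subsection{Transfer and program extraction}

The subexpressions \emph{at F-position} in a formula form the least class that
contains the proper implications, is closed under subexpressions, and contains
$\Box(\lambda X\,Q)$ whenever it contains a free occurrence of $X$ in $Q$. A
formula is \emph{admissible} if it has no restrictions and no free predicate
variables, and each $\Conc$ in it is s.p.\ and not at F-position. We use two
consequences for an admissible formula $A$.
\begin{itemize}
\item The premise of an implication in $A$ contains no $\Conc$ and no free
predicate variable, since these occur only s.p. So its type is pure.
\item A proper implication in $A$ has a pure type. Indeed, this type is
assembled from the implication, the fixed points binding its free variables,
the fixed points binding theirs, and so on, and all of these are at F-position.
Hence every subexpression of $A$ has an admissible type.
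\end{itemize}

The formula $A^-$ is obtained by erasing all $\Conc$ while each subexpression
keeps its Harrop status. Formally, $\Conc(B)$ is replaced by a marked copy of
$B^-$, which has the type and the realizers of $B^-$ but counts as non-Harrop.
A generic variable $Z$ for $F$ is replaced by a generic variable $Z^-$ for
$F^-$. Thus $\tau(E^-)=\tau(E)^-$.

\begin{remark}\label{rem-marker}
The marks are not mentioned in~\cite{CFP}. They have no effect unless erasure
makes a non-Harrop subexpression Harrop, which cannot happen if each $\Conc(B)$
contains a s.p.\ disjunction. In general they are needed. The formula
$A=\Conc(x=x)\land\Conc(x=x)$ is provable and admissible. Without marks its
erasure is Harrop and is realized in $D$ only by $\Nil$, which is not a result
of any program of type $\tau(A)=\Am(\one)\times\Am(\one)$.
\end{remark}

\begin{theorem}[Transfer]\label{thm-transfer}
Let $A$ be admissible and $k\tr_{\tau(A)}l$. If $k\re A$, then $l\re A^-$.
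\end{theorem}
\begin{proof}
Let $S$ interpret $Z$ in one of $\Lambda$ and $D$, and let $S'$ interpret $Z^-$
in the other. Write $S\tr S'$ if $(\vec u,k)\in S$ and $k\tr l$ imply
$(\vec u,l)\in S'$. We show for every subformula $E$ of $A$ that
\[
k\re E\quad\text{and}\quad k\tr_{\tau(E)}l\qquad\text{imply}\qquad l\re E^-,
\]
provided the interpretations of the free predicate variables are related in
this way. The proof is by induction on $E$, for both directions between
$\Lambda$ and $D$ at once. Note that $\tr$ takes candidates to candidates, by
Lemma~\ref{lem-sim}~(1) with $C=\Nil$.

Equations, constants, variables and quantifiers are now immediate. For
disjunctions and proper conjunctions use Lemma~\ref{lem-sim}~(1). For a Harrop
conjunct apply the induction hypothesis to $\Nil\tr\Nil$.

\emph{Case $\Conc(B)$.} Here $k\Downarrow\Amb(k_1,k_2)$, and
Lemma~\ref{lem-sim}~(2) gives a convergent $k_i$ with $k_i\tr l$. Being
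convergent, $k_i$ realizes $B$. Hence $l\re B^-$.

\emph{Case $B\to C$.} Here $B^-=B$, and $B$ has no free predicate variables.
Let $b\re B$ in the structure of $l$. Since $b\tr b^*$, the induction
hypothesis in the opposite direction gives $b^*\re B$, and so
$k\cdot b^*\re C$. Moreover $k\cdot b^*\tr l\cdot b$, by
Lemma~\ref{lem-sim}~(3) if the implication is proper and trivially otherwise.
Hence $l\cdot b\re C^-$.

\emph{Case $(\Box\Phi)(\vec t)$.} The pairs $(S,S')$ with $S\tr S'$ include the
pair of empty interpretations and the pair of largest ones. They are closed
under componentwise unions and intersections. By the induction hypothesis they
are also closed under $(\widehat\Phi,\widehat{\Phi^-})$. Transfinite iteration
from below relates the two least fixed points, and iteration from above relates
the two greatest ones.\qed
\end{proof}

\begin{theorem}[Program Extraction, {\cite[Thm.~6]{CFP}}]\label{thm-pe}
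A $\CFP$ proof of an admissible formula $A$ from a set of axioms effectively
yields a closed program $M$ of type $\tau(A)$, without oracles, with the
following property. For every computation $M=M_0\psp M_1\psp\ldots$ and every
model of the axioms, the element $\bigsqcup_i(M_i)_D$ of $D$ realizes $A^-$.
\end{theorem}
\begin{proof}
Thm.~\ref{thm-sound} gives $M$ with $M\re A$ in $\Lambda$. Let $d$ be a result
of $M$. Then $d:\tau(A)^-$ by Lemma~\ref{lem-result}~(4), so
$M\tr_{\tau(A)}d$. By Thm.~\ref{thm-transfer}, $d\re A^-$ in $D$.\qed
\end{proof}

\begin{example}
The Gray code case study of~\cite{CFP} uses the predicate
\[
\mathbf{S}_2=\nu\bigl(\lambda X\,\lambda x\ (|x|\le1\land
\Conc(\exists y\,(\mathbf{SD}(y)\land X(2x-y))))\bigr),
\]
where $\mathbf{SD}(y)$ is $(y=-1\lor y=1)\lor y=0$. It is admissible and its
erasure needs no marks. The realizers of $\mathbf{S}_2(x)^-$ in $D$ are the
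signed digit representations of $x$. So a proof of $\mathbf{S}_2(x)$ gives a
program all of whose computations produce such a representation.
\end{example}

\section{Conclusion}
\label{sec-conclusion}

We proved the Program Extraction Theorem by an induction on derivations and an
induction on formulas, joined by the Simulation Lemma. The argument uses that
reduction preserves denotations, but it never infers termination from a
denotation. Wherever a thread has to terminate, this is asserted by the formula
it realizes.

For $K=D$, Thm.~\ref{thm-sound} also gives the semantic content of Soundness
Theorem~I of~\cite{CFP}, for arbitrary formulas. We have not formalized the
argument in the system RCFP of that paper, and we do not reprove its adequacy
theorems, which concern programs that need not come from proofs. Neither is
part of the statement of the Program Extraction Theorem.

\subsection{Related work}

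The logic, the programming language, realizability in $D$ and
Thm.~\ref{thm-pe} are due to Berger and Tsuiki~\cite{CFP}. We follow the
definitions of that paper. Its extended version~\cite{CFPlong} revises some
side conditions and keeps the route through $\mathrm{data}$ and adequacy. The
programs in Fig.~\ref{fig-rules} and their verification are theirs, except for
$\eta_B$, which we insert because $\bot$ can realize a proper implication.
Parts (1)--(3) of Lemma~\ref{lem-result} are the operational part of their proof
of step (c). The Transfer Theorem is modelled on their Faithfulness Theorem,
step (d). Soundness for $\IFP$ is proved in~\cite{IFP} through an auxiliary
calculus whose fixed point rules carry monotonicity proofs.
Lemma~\ref{lem-mendler} likewise derives monotonicity inside the logic.

The rules $(\mu)$ and $(\nu)$ go back to Mendler~\cite{Mendler}, and their
relation to conventional induction is studied by Matthes~\cite{Matthes}.
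Parigot~\cite{Parigot} and Raffalli~\cite{Raffalli} realize rules for least and
greatest fixed points by a fixed point combinator. Miranda-Perea and
Gonz\'alez-Huesca~\cite{MG} give a term semantics for Mendler-style predicates.

Realizability by $\lambda$-terms is standard~\cite{Krivine}, as is computation
relative to an oracle. The passage back and forth at implications resembles
reflection and reification in normalization by evaluation~\cite{BS}. The
contribution of the present paper is to use oracles to make operational and
domain-theoretic realizability interchangeable, and thereby to remove adequacy
from the proof.

\appendix

\section{Proofs}
\label{app}

\noindent\textbf{Lemma~\ref{lem-result}} (results of computations).

\begin{proof}
Tails of fair sequences are fair, and so are the argument sequences of a fair
sequence under a data constructor. Adding or removing initial head reductions
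affects neither fairness nor the result. A computation must follow $\ssp$ until
it reaches a w.h.n.f. After that an abstraction stays fixed, and a data
constructor stays in place while its arguments are reduced. This proves (1)
and (2).

(3) A convergent argument of $\Amb$ can be reduced only finitely often. If no
argument were ever selected, a tail of the computation would reduce only the
other argument, which is unfair. So the computation passes to the w.h.n.f.\ of
some $N_i$. Its remainder, preceded by the head reduction of $N_i$, is a
computation of $N_i$ with result $d$.

(4) Since $D_{\rho^-}$ is closed under suprema of chains, it suffices to show
$N_D:\rho^-$ whenever $M$ reduces to $N$ in $n$ steps of $\psp$. We use
induction on $n$, with a side induction on $M$, for all admissible $\rho$. If
$M$ begins with a data constructor, apply the side induction hypothesis to its
arguments. If $M$ is an abstraction, then $\rho$ is a function type, hence
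pure, and $N_D=\val{M}$. Otherwise $M_D=\bot$, which settles $n=0$. For $n>0$,
the first step either preserves the denotation or selects an argument of type
$\sigma$, where $\rho=\Am(\sigma)$ and so $\rho^-=\sigma^-$. In both cases the
main induction hypothesis applies.\qed
\end{proof}

\noindent\textbf{Agreement with the definition of realizability in~\cite{CFP}.}
That definition realizes Harrop formulas by $\Nil$ only, as ours does for
$K=D$. For non-Harrop formulas it demands the correct type only in the clauses
for implication, restriction and $\Conc$, and it forms fixed points among all
sets of pairs $(\vec u,d)$. We show that it gives the same relation when the
free predicate variables are interpreted by sets of candidates.

\begin{proof}
It suffices to show that every realizer $d$ of $B$ in that sense has type
$\tau(B)$. For then its fixed points are interpretations in our sense, and the
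two definitions agree by induction on expressions.

Put $d^0=\bot$ and $C(d_1,\ldots,d_m)^{n+1}=C(d_1^n,\ldots,d_m^n)$, and put
$d^{n+1}=d$ if $d$ does not begin with a constructor. By the construction of
$D$ we have $d=\bigsqcup_n d^n$. We show $d^n:\tau(B)$ by induction on $n$, for
all $B$ and $d$. The case $n=0$ is trivial.

As long as $B$ is non-Harrop, remove an outermost quantifier or Harrop
conjunct, or unfold an outermost fixed point. This preserves the type, and $d$
remains a realizer for suitable values of the variables. The process stops,
since a fixed point whose own variable could be reached by such steps would be
Harrop. If it stops at a disjunction or a proper conjunction, apply the
induction hypothesis to the arguments of $d$. In all other cases $d:\tau(B)$
holds by definition, and $D_{\tau(B)}$ is downward closed.\qed
\end{proof}

\end{document}
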